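\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\la{\lambda}
\def\nn{\mathbb N}
\def\zz{\mathbb Z}
\def\sgn{\operatorname{sgn}}
\def\KN{\textsc{Kron}}

\begin{document}

\title[Computing Kronecker coefficients]{On computing Kronecker coefficients\\ via the Cauchy determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pak and Panova on the time needed to
compute a \emph{Kronecker coefficient} $g(\la,\mu,\nu)$. For partitions with at
most $\ell$ parts, each at most~$N$, and with $\nu_2\le M$, we obtain the bound
$O(\ell\log N)+\ell^{O(\ell)}(\log M)^2$, which implies theirs. The proof rests
on two classical identities of Cauchy type. It uses neither the
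Littlewood--Richardson rule nor Barvinok's algorithm.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

\noindent
The \emph{Kronecker coefficients} $g(\la,\mu,\nu)$ describe how a tensor product
of two irreducible representations of~$S_n$ decomposes. They go back to
Murnaghan's work of 1938~\cite{Mur}, and their role in \emph{Geometric Complexity
Theory}~\cite{MS} has made the cost of computing them a subject of its own.
In general this cost is high: computing $g(\la,\mu,\nu)$ is
\textsf{\#P}-hard~\cite{BI}, and deciding its positivity is
\textsf{NP}-hard~\cite{IMW}. On the other hand, Christandl, Doran and
Walter~\cite{CDW} found a polynomial time algorithm for partitions with a fixed
number~$\ell$ of parts.

Pak and Panova~\cite{PP} showed that the size $N$ of the parts hardly matters,
once the second part of \emph{one} of the partitions is bounded by~$M$.
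Their main theorem states that $g(\la,\mu,\nu)$ can then be computed in time
\begin{equation}\label{eq:PP}
O(\ell\log N)\,+\,(\ell\log M)^{O(\ell^3\log\ell)}.
\end{equation}
Their proof has two substantial ingredients. One is a Reduction Lemma, which
either shows that the coefficient vanishes or replaces the partitions by smaller
ones. It is proved by sliding the components of skew diagrams, and it combines
Littlewood's identity, the Littlewood--Richardson and Pieri rules, and the
Jacobi--Trudi identity. The other is Barvinok's algorithm~\cite{Bar}, applied to
$(\ell!)^3$ polytopes of contingency arrays.

The purpose of this paper is to give a simpler proof, which needs none of these
tools. It also gives a better bound.

\medskip

\noindent
{\bf Main Theorem~\ref{t:main}.}
{\it Suppose that $\la,\mu,\nu\vdash n$ have at most $\ell$ parts each, that no
part exceeds~$N$, and that $\nu_2\le M$. Then $g(\la,\mu,\nu)$ is computable in time}
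$$
O(\ell\log N)\,+\,\ell^{O(\ell)}(\log M)^2 .
$$

\smallskip

The second term is at most $(\ell\log M)^{O(\ell)}$, so the theorem
contains~\eqref{eq:PP}. Taking $M=N$ gives the following extension
of~\cite[Cor.~1.1]{PP}, with a longer range of~$\ell$ and no condition on~$\nu_2$.

\begin{cor}
If $\ell=O(\log\log N/\log\log\log N)$, then $g(\la,\mu,\nu)$ is computable in
time polynomial in $\log N$.
\end{cor}

We write $g(\la,\mu,\nu)$ as one coefficient of a rational function, and prove
two lemmas about the coefficients of that function. The \emph{Gap Lemma}
(Lemma~\ref{l:gap}) takes the place of the Reduction Lemma. Mark zero and the
shifted parts of $\la$ and~$\mu$ on a line. The lemma says that every long gap
between the marks can be shortened, and this is read off directly from the Cauchy
determinant. The idea of shrinking the input is that of~\cite{PP}. The present
formulation and its proof are, to our knowledge, new
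(cf.~\S\ref{ss:fin-gap}).

The \emph{Halving Lemma} (Lemma~\ref{l:half}) takes the place of Barvinok's
algorithm. It extracts the coefficient by repeated use of the identity
$1/(1-u)=(1+u)/(1-u^2)$. This method is not ours. It is the recursion of Dadush,
D\"urr, Hamm, Schmidt and W\c{e}grzycki~\cite[\S2]{D+} for counting solutions of
integer programs, a multivariate relative of the algorithm of Bostan and
Mori~\cite{BM}. We include its proof in full.

Section~\ref{s:def} recalls the classical identities, and
Section~\ref{s:problem} fixes the model of computation. The two lemmas and the
theorem are proved in Section~\ref{s:proofs}. Section~\ref{s:final} contains
remarks on related work.

\section{Definitions and background}\label{s:def}

Our notation follows \cite{Mac,Sta}. We write $\nn=\{0,1,2,\ldots\}$ and
$x^a=x_1^{a_1}x_2^{a_2}\cdots$. The coefficient of $x^a$ in a power series~$F$
is denoted by $[x^a]\,F$.

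\subsection{Partitions and symmetric functions}
A partition with at most $\ell$ parts is viewed as a vector in~$\nn^\ell$.
Let $\delta=(\ell-1,\ldots,1,0)$, let $x,y,z$ be three lists of $\ell$ variables,
and let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The \emph{Schur polynomials} are given by
\begin{equation}\label{eq:schur}
\Delta(x)\,s_\la(x)\,=\,\det\bigl[x_i^{\la_j+\ell-j}\bigr]_{i,j=1}^{\ell}.
\end{equation}
The first identity we need is the \emph{Cauchy determinant} \cite[\S I.4, Ex.~6]{Mac}:
\begin{equation}\label{eq:det}
\frac{\Delta(x)\,\Delta(y)}{\prod_{i,j}(1-x_iy_j)}
\,=\,\det\left[\frac{1}{1-x_iy_j}\right]_{i,j=1}^{\ell}
=\,\sum_{\sigma\in S_\ell}\sgn(\sigma)\prod_{i=1}^\ell\frac1{1-x_iy_{\sigma(i)}}\,.
\end{equation}

\subsection{Kronecker coefficients}\label{ss:kron}
For $\la,\mu,\nu\vdash n$, the number $g(\la,\mu,\nu)$ is the multiplicity of the
irreducible character $\chi^\nu$ of~$S_n$ in $\chi^\la\otimes\chi^\mu$. The second
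identity we need is the \emph{triple Cauchy identity}
(see \cite[\S I.7, Ex.~10]{Mac} or \cite[Ex.~7.78]{Sta}):
\begin{equation}\label{eq:triple}
\sum_{|\la|=|\mu|=|\nu|} g(\la,\mu,\nu)\,s_\la(x)\,s_\mu(y)\,s_\nu(z)\,=\,\frac1Q\,,
\quad\text{where}\quad Q=\prod_{i,j,k=1}^{\ell}(1-x_iy_jz_k).
\end{equation}
Multiply both sides by $P=\Delta(x)\Delta(y)\Delta(z)$. The only term
of~\eqref{eq:schur} with strictly decreasing exponents is $x^{\la+\delta}$, so we
obtain the standard formula (cf.~\cite{CDW,PP})
$$
g(\la,\mu,\nu)\,=\,\bigl[x^{\la+\delta}y^{\mu+\delta}z^{\nu+\delta}\bigr]\,P/Q .
$$

Every monomial of $P/Q$ has the same total degree in $x$, in $y$ and in~$z$.
Thus the exponent of $z_1$ is determined by the other exponents, and setting
$z_1=1$ merges no monomials. \emph{From now on, $z_1=1$.} For $a,b\in\nn^\ell$
and $c=(c_2,\ldots,c_\ell)\in\nn^{\ell-1}$, write
$z^c=z_2^{c_2}\cdots z_\ell^{c_\ell}$ and define
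$$
G(a,b,c)\,=\,\bigl[x^ay^bz^c\bigr]\,P/Q .
$$
In this notation,
\begin{equation}\label{eq:gG}
g(\la,\mu,\nu)=G(a,b,c),\quad\text{where}\quad
a=\la+\delta,\quad b=\mu+\delta,\quad c_k=\nu_k+\ell-k .
\end{equation}

\section{The complexity problem}\label{s:problem}

We consider the following problem.

\medskip

\noindent
{\sc Kronecker coefficients} (\KN):

\smallskip
\noindent
{\bf Input:} Three partitions $\la,\mu,\nu$ of the same size, each given as a list
of $\ell$ integers from $\{0,\ldots,N\}$, written in binary.

\smallskip
\noindent
{\bf Compute:} The number $g(\la,\mu,\nu)$.

\medskip

\emph{Time} means the number of bit operations, so our bounds also hold when one
counts arithmetic operations, as is done in~\cite{PP}. All implied constants are
absolute, and logarithms are in base~$2$. As usual, the upper bounds $\ell,M,N$
are taken to be at least~$2$, so that no logarithm vanishes. For instance, hooks
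are covered by $M=2$.

\begin{thm}[Main Theorem]\label{t:main}
There is an algorithm for \KN\ which, on inputs with $\nu_2\le M$, runs in time
$O(\ell\log N)+\ell^{O(\ell)}(\log M)^2$.
\end{thm}

\section{Two lemmas and the proofs}\label{s:proofs}

\subsection{The Gap Lemma}
Fix $a,b\in\nn^\ell$ and $c\in\nn^{\ell-1}$, and let $t=c_2+\ldots+c_\ell$.
List the elements of the set $U=\{0,a_1,\ldots,a_\ell,b_1,\ldots,b_\ell\}$ as
$0=u_0<u_1<\ldots<u_r$, where $r\le2\ell$. Define $\psi:U\to\nn$ by cutting every
gap down to length at most $t+1$:
\begin{equation}\label{eq:psi}
\psi(0)=0,\qquad \psi(u_k)\,=\,\psi(u_{k-1})+\min\{u_k-u_{k-1},\,t+1\}.
\end{equation}
All values of $\psi$ are at most $2\ell(t+1)$. We apply $\psi$ to $a$ and~$b$
entry by entry.

\begin{lemma}[Gap Lemma]\label{l:gap}
We have $G(a,b,c)=G\bigl(\psi(a),\psi(b),c\bigr)$.
\end{lemma}

\begin{ex}
Let $\la=(1000,500,500)$, $\mu=(1001,500,499)$ and $\nu=(1999,1,0)$. Then
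$a=(1002,501,500)$, $b=(1003,501,499)$, $c=(2,0)$ and $t=2$. The map $\psi$ sends
$$
0,\ 499,\ 500,\ 501,\ 1002,\ 1003\qquad\text{to}\qquad 0,\ 3,\ 4,\ 5,\ 8,\ 9 .
$$
Hence $\psi(a)=(8,5,4)$ and $\psi(b)=(9,5,3)$. Subtracting~$\delta$, we find that
$g(\la,\mu,\nu)=g\bigl((6,4,4),(7,4,3),(13,1)\bigr)$.
\end{ex}

\begin{proof}[Proof of Lemma~\ref{l:gap}]
Since $z_1=1$, the factors of $Q$ with $k=1$ form the denominator on the left
of~\eqref{eq:det}. Therefore $[z^c]\,P/Q$ is the Cauchy determinant multiplied by
$$
[z^c]\ \Delta(z)\prod_{i,j}\,\prod_{k\ge2}\frac{1}{1-x_iy_jz_k}
\ =\ \sum_{p,q}f_{p,q}\,x^py^q .
$$
The integers $f_{p,q}$ do not depend on $a$ or~$b$. In the product, each $x_iy_j$
comes with one of $z_2,\ldots,z_\ell$, while $z^c$ has degree~$t$. So the sum
runs over $p,q\in\{0,\ldots,t\}^\ell$. Expanding the geometric series on the right
of~\eqref{eq:det} and taking the coefficient of $x^ay^b$, we get
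$$
G(a,b,c)\,=\,\sum\,\sgn(\sigma)\,f_{p,q}\,,
$$
summed over the triples $(\sigma,p,q)$ with
$a_i-p_i=b_{\sigma(i)}-q_{\sigma(i)}\ge0$ for all~$i$. Rewrite these conditions as
\begin{equation}\label{eq:cond}
a_i-b_{\sigma(i)}\,=\,p_i-q_{\sigma(i)}\qquad\text{and}\qquad a_i-0\,\ge\,p_i\,.
\end{equation}
Each of them compares a difference of two elements of~$U$ with an integer in
$[-t,t]$.

The map $\psi$ does not change the outcome of such a comparison. Indeed, let
$u\ge v$ be in~$U$. If no gap between them is shortened, then
$\psi(u)-\psi(v)=u-v$. Otherwise both differences exceed~$t$. Thus the same triples
$(\sigma,p,q)$ satisfy~\eqref{eq:cond} for $(a,b)$ and for
$\bigl(\psi(a),\psi(b)\bigr)$, and the two sums agree term by term.
\end{proof}

\subsection{Proofs of the complexity bounds}
It remains to compute $G$ when its arguments are small. We use the recursion
of~\cite[\S2]{D+}, started at the numerator~$P$.

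\begin{lemma}[Halving Lemma]\label{l:half}
Let $m\ge 2$, and suppose that all entries of $a,b,c$ are at most~$m$. Then
$G(a,b,c)$ is computable in time $\ell^{O(\ell)}(\log m)^2$.
\end{lemma}

\begin{proof}
Let $w$ be the list of all $d=3\ell-1$ variables, and $w^2$ the list of their
squares. Let $V\subset\zz[w]$ be the set of polynomials of degree at most $\ell^2$
in each variable. It contains $P$ and
$$
R\,=\prod_{i,j,k=1}^{\ell}(1+x_iy_jz_k),\qquad\text{and we have}\qquad
Q(w)\,R(w)=Q(w^2).
$$

Given $A\in V$ and $e\in\nn^d$, write $e=2e'+\varepsilon$ with
$\varepsilon\in\{0,1\}^d$. Collect the terms of $AR$ whose exponent vector is
congruent to $\varepsilon$ modulo~$2$, and write their sum as
$w^\varepsilon A'(w^2)$. Since $AR$ has degree at most $2\ell^2$ in each variable,
we have $A'\in V$. Since $1/Q(w^2)$ has only even exponents, we have
$$
[w^e]\,\frac{A(w)}{Q(w)}\,=\,[w^e]\,\frac{A(w)R(w)}{Q(w^2)}
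\,=\,[w^{e}]\,\frac{w^\varepsilon A'(w^2)}{Q(w^2)}
\,=\,[w^{e'}]\,\frac{A'(w)}{Q(w)}\,.
$$
Start with $A=P$ and $e=(a,b,c)$, and repeat the step $(A,e)\to(A',e')$.
After $\lfloor\log m\rfloor+1$ steps we reach $e=0$. As $Q(0)=1$, the constant term
of the last polynomial~$A$ is $G(a,b,c)$.

An element of $V$ is an array of $(\ell^2+1)^d=\ell^{O(\ell)}$ integers. So it takes
$\ell^{O(\ell)}$ arithmetic operations to expand $P$ and~$R$, one binomial at a
time, and $\ell^{O(\ell)}$ operations to perform one step, multiplying term by term.
The sum of the absolute values of the coefficients of~$A$ is initially at most
$(\ell!)^3$, and each step multiplies it by at most~$2^{\ell^3}$. Hence all integers
involved have $O(\ell^3\log m)$ bits. The coefficients of $R$ have only
$O(\ell^3)$ bits, so each operation takes time $O(\ell^6\log m)$. There are
$\ell^{O(\ell)}\log m$ operations in all, and the bound follows.
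\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Form the vectors $a,b,c$ of~\eqref{eq:gG} and the sum~$t$. The lists $a$ and $b$
are already sorted. Merge them, and compute $\psi(a)$ and $\psi(b)$ in one pass
using~\eqref{eq:psi}. So far we have made $O(\ell)$ additions, subtractions and
comparisons of integers with $O(\log N+\log\ell)$ bits, which takes time
$O(\ell\log N+\ell\log\ell)$.

By~\eqref{eq:gG} and the Gap Lemma, $g(\la,\mu,\nu)=G\bigl(\psi(a),\psi(b),c\bigr)$.
Since $\nu_k\le M$ for $k\ge2$, we have $t\le\ell(M+\ell)$. All entries of
$\psi(a)$, $\psi(b)$ and $c$ are at most $m=2\ell(t+1)$, and
$\log m=O(\log\ell+\log M)$. The Halving Lemma now computes $g(\la,\mu,\nu)$ in time
$\ell^{O(\ell)}(\log M)^2$. This term absorbs the $O(\ell\log\ell)$ above.
\end{proof}

\section{Final remarks}\label{s:final}

\subsection{}\label{ss:fin-gap}
The closest predecessors of the Gap Lemma are the Reduction Lemma
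\cite[Lemma~5.1]{PP} and Vallejo's diagrammatic method~\cite{Val}, both of which
work with skew diagrams. Specializing variables in generating series of
Kronecker coefficients is also a familiar device, see e.g.~\cite{BRR,MRS}.
Our proof is short partly because $G(a,b,c)$ is defined for all nonnegative vectors.
We never have to check that the reduced data come from three partitions of the same
size, and so no separate vanishing case arises. If $\psi(a)$ and $\psi(b)$ have
different sums, the algorithm simply returns~$0$.

\subsection{}
The Gap Lemma also explains \emph{$k$-stability} \cite{PP2,Val}: the sequence
$g\bigl(\la+(s^k),\,\mu+(s^k),\,\nu+(ks)\bigr)$ is constant for large~$s$.
Indeed, take $\ell\ge k$. The vector $c$ does not depend on~$s$. For large~$s$,
increasing $s$ only widens one gap of~$U$, which is already longer than~$t$. So
$\psi(a)$ and $\psi(b)$ stay the same. The case $k=1$ is Murnaghan's stability.

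\subsection{}
Without the Gap Lemma, the recursion of~\cite{D+} computes $g(\la,\mu,\nu)$ with
$\ell^{O(\ell)}\log N$ arithmetic operations; take $m=N+\ell$ in the proof of
Lemma~\ref{l:half}. In that model, this recovers the $O(\log N)$ positivity test for
fixed~$\ell$ in \cite[Thm.~6.1]{PP} and makes its dependence on~$\ell$ explicit.
It does not imply~\eqref{eq:PP}, where $\log N$ is multiplied only by $O(\ell)$.
This is why a reduction step is needed.

\begin{thebibliography}{CDW}

\bibitem[Bar]{Bar}
A.~I.~Barvinok, A polynomial time algorithm for counting integral points in
polyhedra when the dimension is fixed, \emph{Math. Oper. Res.} \textbf{19} (1994),
769--779.

\bibitem[BM]{BM}
A.~Bostan and R.~Mori, A simple and fast algorithm for computing the $N$-th term
of a linearly recurrent sequence, in \emph{Proc. SOSA 2021}, SIAM;
arXiv:2008.08822.

\bibitem[BRR]{BRR}
E.~Briand, A.~Rattan and M.~Rosas, On the growth of the Kronecker coefficients,
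arXiv:1607.02887.

\bibitem[BI]{BI}
P.~B\"urgisser and C.~Ikenmeyer, The complexity of computing Kronecker
coefficients, in \emph{Proc. FPSAC 2008}, DMTCS Proc. AJ, 357--368.

\bibitem[CDW]{CDW}
M.~Christandl, B.~Doran and M.~Walter, Computing multiplicities of Lie group
representations, in \emph{Proc. 53rd FOCS} (2012), 639--648.

\bibitem[D+]{D+}
D.~Dadush, A.~D\"urr, T.~Hamm, J.~Schmidt and K.~W\c{e}grzycki, A simple algorithm
for counting solutions to integer programs, arXiv:2610.19200.

\bibitem[IMW]{IMW}
C.~Ikenmeyer, K.~D.~Mulmuley and M.~Walter, On vanishing of Kronecker
coefficients, \emph{Comput. Complexity} \textbf{26} (2017), 949--992.

\bibitem[Mac]{Mac}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed.,
Oxford University Press, 1995.

\bibitem[MRS]{MRS}
M.~Mishna, M.~Rosas and S.~Sundaram, Vector partition functions and Kronecker
coefficients, \emph{J.~Phys.~A} \textbf{54} (2021), 205204.

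\bibitem[MS]{MS}
K.~D.~Mulmuley and M.~Sohoni, Geometric complexity theory II: Towards explicit
obstructions for embeddings among class varieties, \emph{SIAM J. Comput.}
\textbf{38} (2008), 1175--1206.

\bibitem[Mur]{Mur}
F.~D.~Murnaghan, The analysis of the Kronecker product of irreducible
representations of the symmetric group, \emph{Amer. J. Math.} \textbf{60} (1938),
761--784.

\bibitem[PP1]{PP}
I.~Pak and G.~Panova, On the complexity of computing Kronecker coefficients,
\emph{Comput. Complexity} \textbf{26} (2017), 1--36. Statement numbers refer to
arXiv:1404.0653.

\bibitem[PP2]{PP2}
I.~Pak and G.~Panova, Bounds on the Kronecker coefficients, arXiv:1406.2988.

\bibitem[Sta]{Sta}
R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University
Press, 1999.

\bibitem[Val]{Val}
E.~Vallejo, A diagrammatic approach to Kronecker squares,
\emph{J. Combin. Theory Ser.~A} \textbf{127} (2014), 243--285; arXiv:1310.8362.

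\end{thebibliography}

\end{document}
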